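\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
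\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dbar}{\overline{\delta}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Weights and exponents of vector valued modular forms]{Weights of vector valued modular forms with prescribed exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franc and Mason bounded the multiplicities of the weights in a free basis of vector valued modular forms for an irreducible representation $\rho$ of $\SL_2(\ZZ)$. We find the exact form of these bounds when the eigenvalues of $\rho(T)$ are prescribed. For every list of eigenvalues, generic or not, we determine which weight profiles occur. We also show that the irreducible representations with given exponents and weights form a family of pure dimension, and we compute this dimension. The existence problem is thereby solved for every conjugacy class of $\rho(T)$ with one Jordan block per eigenvalue.
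\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\rho$ be a complex representation of $\SL_2(\ZZ)$ of dimension $d$, and write $\rho(T)=e^{2\pi iL}$. The modular forms for $\rho$ whose growth at the cusp is governed by $L$ make up a free module $M_L(\rho)$ of rank $d$ over $M=\CC[E_4,E_6]$ \cite{MM}, \cite{CF}. The weights $k_1\leq\cdots\leq k_d$ of a basis are the \emph{weight profile}, and the eigenvalues of $L$ are the \emph{exponents}. In applications, for example to vertex operator algebras, one usually knows the exponents and wants the weights. This paper finds all the relations between the two.

Dimensions up to five are understood through the work of Tuba--Wenzl \cite{TW}, Marks \cite{Marks} and Gannon \cite{Gannon}; see \cite{LWZ} for a recent treatment of prescribed growth at the cusp. For irreducible $\rho$ of any dimension $d\geq 2$, Franc and Mason \cite{FM} proved that the weights have no gaps, and that their multiplicities $m_1,\ldots,m_r$ satisfy
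\begin{equation}\label{eq:FM}
m_j\leq\sum_{t\geq0}m_{j+1-2t},\qquad m_j\leq\sum_{t\geq0}m_{j-1+2t}.
\end{equation}
They suggested the stronger three-term inequality $m_j\leq m_{j-1}+m_{j+1}$. Franc and Rayan \cite{FR} state this as a conjecture, record that it holds for unitary $\rho$ and for $d\leq12$, and prove an analogue for certain Higgs bundles. None of these bounds involves the exponents. In another direction, the solution of the Deligne--Simpson problem \cite{Simpson}, \cite{CBS}, \cite{CBH} tells us which conjugacy classes of $\rho(S)$, $\rho(ST)$ and $\rho(T)$ belong to an irreducible $\rho$. From dimension six on, those classes no longer determine the weights.

Our main result is Theorem \ref{t:main}. It gives five numerical conditions that are necessary and sufficient for a list of weights and a list of exponents to come from the same irreducible representation. One of them sharpens \eqref{eq:FM} to
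\[
\sum_{t\geq0}m_{j\pm6t}\leq\sum_{t\geq0}\left(m_{j\pm6t-1}+m_{j\pm6t+1}\right).
\]
Another is the correct form of the three-term inequality: if $m_j$ is the multiplicity of the weight $w$, then
\[
m_j\leq m_{j-1}+m_{j+1}+(\text{multiplicity of $w/12$ as an exponent}).
\]
The last term cannot be dropped (Example \ref{ex:13}). The theorem also counts the parameters on which the representations depend. We make no genericity assumption, so the theorem covers rational exponents and unipotent $\rho(T)$, where irreducibility cannot be read off from the eigenvalues. It does not treat all Jordan forms of $\rho(T)$; see Corollary \ref{c:regular} and Remark \ref{r:jordan}.

Section \ref{s:main} states the theorem and proves necessity. Section \ref{s:flat} solves the inverse eigenvalue problem for the residue of the modular derivative at the cusp, using a formula of Springer \cite{Springer} over finite fields. This gives the parameter count, and the classification for representations that need not be irreducible. Irreducibility takes more work. With at most five distinct weights the profile is stable under deformation, and in Section \ref{s:short} a dimension count in the manner of \cite{CBS} suffices. Longer profiles occur only on special loci of the character variety. For these we construct a residue by hand in Section \ref{s:normalform}, and in Section \ref{s:cusp} we add cusp forms to the matrix of the modular derivative until the monodromy becomes irreducible. Section \ref{s:examples} contains examples.

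We use the following notation. Put
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R=ST,
\]
and let $\chi$ be the character of $\eta^2$. All representations satisfy $\rho(-I)=\pm I$. A list of complex numbers is \emph{nonresonant} if no two differ by a nonzero integer, and a matrix is nonresonant if its eigenvalues are. A \emph{choice of exponents} for $\rho$ is a nonresonant $L$ with $\rho(T)=e^{2\pi iL}$. Such an $L$ is a polynomial in $\rho(T)$. The module $M_L(\rho)$ consists of the forms $F$, holomorphic on the upper half plane, for which $q^{-L}F$ is holomorphic at $q=0$. Exponents with real part in $[0,1)$ give the usual holomorphic forms, and those with real part in $(0,1]$ give the cusp forms. The modular derivative in weight $k$ is $D=q\frac{d}{dq}-\frac k{12}E_2$. A matrix is \emph{regular} if it has one Jordan block for each eigenvalue.

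We use the free module theorem in the form proved in \cite{CF}, where the underlying vector bundle is split into line bundles: $M_L(\rho)$ has a homogeneous basis, the matrix $\Phi$ whose columns are such a basis is invertible on the upper half plane, and $q^{-L}\Phi$ is invertible at $q=0$.

\section{Weights and exponents}\label{s:main}

Fix integers $k_1\leq\cdots\leq k_d$ of equal parity. For $j\in\ZZ$ put
\[
w_j=k_1+2(j-1),\qquad c_j=w_j/12,\qquad m_j=\#\{i\mid k_i=w_j\},
\]
and define $r$ by $w_r=k_d$. Put $\delta_j=m_{j-1}-m_j+m_{j+1}$ and
\[
\delta_j^{\pm}=\sum_{t\geq0}\delta_{j\pm6t},\qquad \dbar_j=\sum_{t\in\ZZ}\delta_{j+6t},\qquad \nu=\sum_j\max(0,-\delta_j).
\]
We will often use the identities
\begin{equation}\label{eq:sums}
\delta_j+\delta_{j+1}=m_{j-1}+m_{j+2},\qquad \delta_{j-1}+\delta_j+\delta_{j+1}=m_{j-2}+m_j+m_{j+2}.
\end{equation}

\begin{thm}\label{t:main}
Let $d\geq2$ and let $\lambda_1,\ldots,\lambda_d\in\CC$ be nonresonant. There is an irreducible representation $\rho$ of $\SL_2(\ZZ)$, with a choice of exponents $L$ whose eigenvalues are the $\lambda_i$, such that $M_L(\rho)$ has weight profile $(k_1,\ldots,k_d)$, if and only if the following hold:
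\begin{enumerate}
\item[(a)] $\sum_ik_i=12\sum_i\lambda_i$;
\item[(b)] $m_1,\ldots,m_r$ are positive and $r\geq\min(d,3)$;
\item[(c)] $\delta_j^-\geq0$ and $\delta_j^+\geq0$ for all $j$;
\item[(d)] $m_j\leq m_{j-1}+m_{j+1}+\#\{i\mid\lambda_i=c_j\}$ for all $j$;
\item[(e)] if $1\leq s\leq\min(3,d-1)$, $j\in\ZZ$, and some $s$ terms of the list $\lambda_1,\ldots,\lambda_d$ have sum congruent to $c_j+\cdots+c_{j+s-1}$ modulo $\ZZ$, then $\dbar_j+\cdots+\dbar_{j+s-1}\geq s$.
\end{enumerate}
When these conditions hold:
\begin{enumerate}
\item[(1)] one can choose $\rho$ so that $\dim\ker(L-c_j)=-\delta_j$ whenever $\delta_j<0$, and all other eigenspaces of $L$ are lines;
\item[(2)] the isomorphism classes of irreducible representations with these exponents and weights form a family of pure dimension
\[
2-d+\nu+\sum_jm_j\delta_j^-.
\]
\end{enumerate}
\end{thm}

The family in (2) is the orbit space described at the end of Section \ref{s:flat}. Throughout we write $P(z)=\prod_i(z-\lambda_i)$.

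Let $V=\bigoplus_jV_j$ be a graded vector space with $\dim V_j=m_j$ and a fixed homogeneous basis. Vectors in $V_j$ have \emph{level} $j$. Let $H$ act on $V_j$ by $c_j$, and set
\[
U_j=V_j\oplus\bigoplus_{i\leq j-2}V_i,\qquad \cM_j=\bigoplus_iM_{2(j-i)}\otimes V_i.
\]
Since $M_2=0$, taking constant terms maps $\cM_j$ onto $U_j$, with kernel $\Delta\cM_{j-6}$. Let $\cA$ be the space of $d\times d$ matrices whose columns of level $j$ lie in $\cM_{j+1}$. The \emph{residue} of $A\in\cA$ is $B=A(\infty)+H$. The residues fill out the affine space
\[
\cB=\{B\mid(B-c_j)U_j\subseteq U_{j+1}\text{ for all }j\}.
\]
In other words, the entries of $B-H$ that lower the level, or raise it by exactly one, are arbitrary, and the rest vanish.

For $A\in\cA$, let $\Phi$ be an invertible holomorphic solution of $D\Phi=\Phi A$ on the upper half plane, where columns of level $j$ have weight $w_j$. As $D$ commutes with the slash operators, $\Phi|\gamma=\rho_A(\gamma)\Phi$ for a representation $\rho_A$, which is well defined up to conjugacy.

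\begin{lem}\label{l:dictionary}
Let $A\in\cA$ have residue $B$.
\begin{enumerate}
\item[(i)] $\rho_A(T)$ has the same eigenvalues as $e^{2\pi iB}$. The matrices $\rho_A(S)$ and $\rho_A(R)$ are conjugate to the images of $S$ and $R$ under $\bigoplus_i\chi^{k_i}$.
\item[(ii)] If $B$ is nonresonant, one may take $\Phi=q^B(I+O(q))$. Then $B$ is a choice of exponents for $\rho_A$, and the columns of $\Phi$ are a basis of $M_B(\rho_A)$.
\item[(iii)] Up to conjugacy, every pair $(\rho,L)$ with profile $(k_1,\ldots,k_d)$ arises as in (ii), with $A$ the matrix of $D$ in any homogeneous basis.
\end{enumerate}
\end{lem}
\begin{proof}
The equation reads $q\frac{d}{dq}\Phi=\Phi(A+E_2H)$. It has a regular singularity at $q=0$ with residue $B$, which gives the eigenvalues of $\rho_A(T)$. For $A=0$ we can take $\Phi=\diag(\eta^{2k_i})$, and the conjugacy class of a matrix of order dividing $12$ is constant in a connected family. This proves (i). The solution in (ii) is the Frobenius solution. If $F\in M_B(\rho_A)$, the entries of $\Phi^{-1}F$ are scalar modular forms, holomorphic at the cusp, so the columns of $\Phi$ are a basis. For (iii), write a basis matrix as $q^L\Psi$. Then $L\Psi(0)=\Psi(0)B$, and $\Psi(0)$ is invertible.
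\end{proof}

In case (ii), the map $f\mapsto\Phi f$ identifies $\cM_j$ with the forms of weight $w_j$, and $D$ with
\[
D_A=D+A\colon\cM_j\longrightarrow\cM_{j+1}.
\]
This operator commutes with $\Delta$ and acts on constant terms by $B-c_j$. The solutions of $DF=0$ in weight $k$ are the $\eta^{2k}v$ with $v$ constant. Hence $\rho_A$ has a one-dimensional subrepresentation exactly when $D_A$ fails to be injective on some $\cM_j$.

Replacing $\Phi$ by its inverse transpose replaces $\rho_A$, $A$, $B$ and $k_i$ by $\rho_A^\vee$, $-A^t$, $-B^t$ and $-k_i$. We call this \emph{duality}. It reverses the levels, exchanges $\delta^+$ and $\delta^-$, and preserves each of (a)--(e).

For representations $\sigma$ and $\rho$ with the parity of $k_1$, put $W=\Hom(\sigma,\rho)$ and
\[
e(\sigma,\rho)=\dim W-\dim W^S-\dim W^R.
\]
This is symmetric and biadditive, and depends only on the eigenvalues of $S$ and $R$. The number $e(\chi^{w_i},\chi^{w_j})$ is $-1$ if $i\equiv j$, is $1$ if $i\equiv j\pm1\pmod6$, and is $0$ otherwise. So if $\rho$ has our profile and $\sigma$ has $m_j(\sigma)$ generators of weight $w_j$, Lemma \ref{l:dictionary} gives
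\begin{equation}\label{eq:e}
e(\sigma,\rho)=\sum_jm_j(\sigma)\,\dbar_j.
\end{equation}

\begin{proof}[Proof of necessity in Theorem \ref{t:main}]
Write $\rho=\rho_A$. Condition (a) says $\Tr B=\Tr H$. Since $\dim U_{j+1}-\dim U_j=\delta_j$, every $B\in\cB$ satisfies
\begin{equation}\label{eq:forced}
\dim\ker(B-c_j)\geq-\delta_j,
\end{equation}
which gives (d). Neither argument uses irreducibility.

Condition (b) is from \cite{FM}, and we recall the reason. If $m_j=0$ with $1<j<r$, the columns of $\Phi$ of level less than $j$ satisfy a first order system of their own, so they span a constant subspace, which is invariant. If $r=1$ then $A=0$. If $r=2$ then $\cM_3=E_4\cM_1$, so some nonzero $F$ satisfies $D^2F\in\CC E_4F$. Its values span an invariant subspace of dimension at most two.

As in \cite{FM}, the multiplicity bounds come from the injectivity of $D$. The identity $(1-t)/((1-t^2)(1-t^3))=(1-t+t^2)/(1-t^6)$ shows that
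\begin{equation}\label{eq:index}
\dim\cM_{j+1}-\dim\cM_j=\delta_j^-.
\end{equation}
Thus $\delta_j^-\geq0$, and $\delta_j^+\geq0$ by duality.

For (e), change one of the $s$ given exponents by an integer so that their sum equals $c_j+\cdots+c_{j+s-1}$. Consider residues for the profile $(w_j,\ldots,w_{j+s-1})$ with ones on the subdiagonal. By choosing the last column we can obtain any characteristic polynomial with this trace. Lemma \ref{l:dictionary}(i) then yields $\sigma$ of dimension $s$ such that $e(\sigma,\rho)=\dbar_j+\cdots+\dbar_{j+s-1}$ and the characteristic polynomial of $\sigma(T)$ divides that of $\rho(T)$. Jordan blocks of sizes $a$ and $b$ with equal eigenvalue have $\min(a,b)$ independent intertwiners, so $W=\Hom(\sigma,\rho)$ has $\dim W^T\geq s$. Neither $W$ nor its dual has invariants, because $\rho$ is irreducible and $s<d$. For such a representation of $\PSL_2(\ZZ)$, Scott's inequality \cite{Scott} states that $\dim W^S+\dim W^R+\dim W^T\leq\dim W$. Hence $e(\sigma,\rho)\geq s$.
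\end{proof}

\section{Characteristic polynomials of residues}\label{s:flat}

For finitely supported sequences $a$ and $b$, write $\delta_j(a)=a_{j-1}-a_j+a_{j+1}$ and $\langle a,b\rangle=\sum_j\delta_j(a)b_j$. This pairing is symmetric.

\begin{lem}\label{l:split}
Suppose that $m=(m_j)$ satisfies (b) and that all $\delta_j\geq0$. If $m=a^1+\cdots+a^n$, where the $a^i$ are nonzero sequences of nonnegative integers, then
\[
\sum_{i<i'}\langle a^i,a^{i'}\rangle\geq n-1.
\]
\end{lem}
\begin{proof}
It is enough to show that the sum is positive when $n\geq2$. For then two summands pair positively, and we can merge them and use induction.

Splitting a summand $a$ as $a'+a''$ changes the sum by $\langle a',a''\rangle$. This is zero if we split at a gap in the support. It is $\delta_j(a)+1\leq0$ if $\delta_j(a)<0$ and $a'$ is the $j$th unit vector. So we may assume that each summand is either a unit vector, or has no gaps and has all $\delta_j(a)\geq0$. Twice our sum is $\sum_i\langle a^i,m-a^i\rangle$. Here a unit vector contributes $\delta_j+1>0$, and the other terms are nonnegative.

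Suppose then that no summand is a unit vector. Each is nonzero at two consecutive indices, so $d\geq4$ and $r\geq3$. Put $a=a^1$ and $b=m-a$. If the support of $a$ is smaller than $[1,r]$, then $b_j>0$ at an index $j$ next to that support, and $\delta_j(a)>0$ there. Otherwise take $j$ with $b_j,b_{j+1}>0$, and note that $\delta_j(a)+\delta_{j+1}(a)=a_{j-1}+a_{j+2}>0$. In both cases $\langle a,b\rangle>0$.
\end{proof}

\begin{thm}\label{t:flat}
Assume (a), (b) and (d). Then the set of $B\in\cB$ with characteristic polynomial $P$ is nonempty and has pure codimension $d-1-\nu$ in $\cB$.
\end{thm}
\begin{proof}
Let $\fh=\fh(m)$ be the algebra of endomorphisms of $V$ that preserve every $U_j$, and let $\fh^\perp$ be its orthogonal for the trace form. Comparing blocks gives
\[
\cB=H+\fh^\perp,\qquad \dim\fh=\tfrac12\left(d^2-\langle m,m\rangle\right).
\]
Put $Q(z)=\prod_j(z-c_j)^{\max(0,-\delta_j)}$. By \eqref{eq:forced}, for $X\in\fh^\perp$ we have
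\[
\det(z-H-X)=Q(z)\left(z^{d-\nu}+p_1z^{d-\nu-1}+\cdots+p_{d-\nu}\right),
\]
where $p_1$ is constant and $p_l$ is a polynomial in $X$ of degree at most $l$. Let $p_l^0$ be its part of degree $l$. Scaling $z$ and $X$ shows that the $p_l^0$ are the coefficients of $z^{-\nu}\det(z-X)$. So $p_2^0,\ldots,p^0_{d-\nu}$ cut out the cone $\cN$ of nilpotent elements of $\fh^\perp$.

We claim that $\cN$ has codimension at least $d-1-\nu$. Granting this, these $p_l^0$ form a regular sequence, and $\CC[\fh^\perp]$ has a homogeneous basis over the subring they generate. By induction on degree, the same elements are a basis over the polynomial ring $\CC[p_2,\ldots,p_{d-\nu}]$. The map $(p_2,\ldots,p_{d-\nu})$ is therefore faithfully flat, which proves the theorem.

To prove the claim, first suppose that $\delta_j<0$, and lower $m_j$ by one. This preserves (b). It also preserves $d-\nu$, since $\delta_{j\pm1}\geq-\delta_j\geq1$ by \eqref{eq:sums}. It replaces $\fh^\perp$ by a linear subspace, and the codimension of a cone cannot increase on restriction to a linear subspace. So we may assume $\nu=0$.

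We count the points of $\cN$ over a field $\FF$ of large characteristic with $\kappa$ elements. Let $\psi$ be a nontrivial additive character of $\FF$. For a $d\times d$ matrix $x$ over $\FF$, let $\Sigma(x)=\sum_X\psi(\Tr xX)$, summed over all nilpotent $d\times d$ matrices $X$ over $\FF$. Springer \cite{Springer} proved that $\Sigma$ is $\kappa^{\binom d2}$ times the Steinberg function. That is, $\Sigma(x)=0$ unless $x$ is semisimple, and
\[
\Sigma(x)=\pm\kappa^{\binom d2+\sum_i\binom{d_i}2}
\]
if $x$ is semisimple with eigenvalue multiplicities $d_1,\ldots,d_n$ over $\overline\FF$. By orthogonality of characters,
\[
\#\cN(\FF)=\kappa^{-\dim\fh}\sum_{x\in\fh(\FF)}\Sigma(x).
\]
The algebra $\fh$ is the sum of the block diagonal matrices and a nilpotent ideal. Over $\overline\FF$, a semisimple $x\in\fh$ is therefore conjugate under $\fh^\times$ to a diagonal matrix. The graded dimensions of the eigenspaces give a decomposition $m=a^1+\cdots+a^n$, and the $x$ with a given decomposition form a set of dimension $n+\dim\fh-\sum_i\dim\fh(a^i)$. They contribute $O(\kappa^E)$ to $\#\cN(\FF)$, where
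\begin{align*}
E&=\binom d2+n+\sum_i\left(\binom{d_i}2-\dim\fh(a^i)\right)\\
&=\dim\fh^\perp-d+n-\sum_{i<i'}\langle a^i,a^{i'}\rangle.
\end{align*}
Lemma \ref{l:split} gives $E\leq\dim\fh^\perp-(d-1)$. By the Lang--Weil estimates the claim holds in all large characteristics, and hence over $\CC$.
\end{proof}

\begin{rmk}
This settles the existence problem when $\rho$ is not required to be irreducible. Cut the profile at its gaps into runs. A residue is then block triangular, and its diagonal blocks are arbitrary residues for the runs. So the condition is that $P$ be a product of one attainable polynomial for each run. For a run with one distinct weight, or with at least three, the attainable polynomials are those satisfying (a) and (d). For a run with two, a block determinant shows that they are the products of $Q$ with a monic polynomial of degree $\min(m_1,m_2)$ in $(z-c_1)(z-c_2)$.
\end{rmk}

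\begin{proof}[Proof of part (2) of Theorem \ref{t:main}, granting existence]
Let $\cA_P\subseteq\cA$ consist of the matrices whose residue has characteristic polynomial $P$. It has pure codimension $d-1-\nu$ by Theorem \ref{t:flat}. The group $G$ of graded automorphisms of the $M$-module $M\otimes V$ acts on $\cA_P$ by change of basis, $A\mapsto g^{-1}Ag+g^{-1}Dg$. Since $\rho$ and $P$ determine $L$, Lemma \ref{l:dictionary} identifies the orbits with the isomorphism classes of representations having the given exponents and weights. The family in (2) is the quotient of the open set where $\rho_A$ is irreducible. There $G/\CC^\times$ acts freely, by Schur's lemma. Finally $\dim\cA=\sum_jm_j\dim\cM_{j+1}$ and $\dim G=\sum_jm_j\dim\cM_j$, so \eqref{eq:index} gives
\begin{equation}\label{eq:AG}
\dim\cA-\dim G=\sum_jm_j\delta_j^-.
\end{equation}
The formula follows.
\end{proof}

\section{Profiles with at most five distinct weights}\label{s:short}

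Let $\cR$ be the set of homomorphisms $\rho\colon\SL_2(\ZZ)\to\GL_d(\CC)$ for which $\rho(S)$ and $\rho(R)$ lie in the conjugacy classes of Lemma \ref{l:dictionary}(i). It is the product of those two classes, and so it is a connected manifold of dimension $d^2+e(\rho,\rho)$. Let $\cR_P$ be the subvariety where $\rho(T)$ has the eigenvalues $e^{2\pi i\lambda_1},\ldots,e^{2\pi i\lambda_d}$. General density statements of the following kind are proved in \cite{CBS}. We give a direct argument.

\begin{prop}\label{p:dense}
If (e) holds, the irreducible $\rho$ with $\rho(T)$ regular are dense in $\cR_P$.
\end{prop}
\begin{proof}
The determinant of $\rho(T)$ is constant on $\cR$, so each component of $\cR_P$ has codimension at most $d-1$. At an irreducible $\rho$, the map $\rho\mapsto\rho(T)=\rho(S)^{-1}\rho(R)$ is a submersion to the matrices of that determinant, because the annihilator of the image of its differential is the commutant of $\rho$. Regular matrices are dense among those with a given characteristic polynomial. It therefore suffices to show that the reducible points of $\cR_P$ have codimension at least $d$ in $\cR$.

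Consider the $\rho\in\cR_P$ with composition factors $\sigma_1,\ldots,\sigma_n$ of dimensions $d_i$, where $n\geq2$. Fix the eigenvalues of $S$, $R$ and $T$ on each factor; there are finitely many choices. Put $e_{ii'}=e(\sigma_i,\sigma_{i'})$. The invariant flag depends on $\sum_{i<i'}d_id_{i'}$ parameters. By the submersion property, the $i$th diagonal block depends on at most $d_i^2+e_{ii}-(d_i-1)$ parameters. Given the diagonal blocks, each of $\rho(S)$ and $\rho(R)$ ranges over a single orbit of the block unipotent group, and together these orbits have dimension $\sum_{i<i'}(d_id_{i'}+e_{ii'})$. So our locus has codimension at least
\[
d-n+\sum_{i<i'}e_{ii'}=d-n+\tfrac12\sum_i\beta_i,\qquad\beta_i=\sum_{i'\neq i}e_{ii'}=e(\sigma_i,\rho)-e_{ii}.
\]
We must show that the even integer $\sum_i\beta_i$ is at least $2n$. We apply the necessary conditions of Theorem \ref{t:main} to the factors.

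If $d_i\leq3$, then by (b) the profile of $\sigma_i$ is $(w_j,\ldots,w_{j+d_i-1})$ for some $j$, and $e_{ii}=d_i-2$. By (a) for $\sigma_i$, hypothesis (e) applies, and \eqref{eq:e} gives $e(\sigma_i,\rho)\geq d_i$. Thus $\beta_i\geq2$.

If $d_i\geq4$, then by (b) and (c) the levels of the generators for $\sigma_i$ meet every class modulo $3$, and meet each class modulo $2$ at least twice. By (c) and \eqref{eq:sums}, a sum of $s$ consecutive terms $\dbar_j(\sigma_i)$ is then at least $s-1$, for $s=1,2,3$. Hence $e_{ii'}\geq\min(d_{i'},3)-1$.

It follows that all $\beta_i\geq2$, unless exactly one factor, say $\sigma_1$, has dimension at least four. In that case parity finishes the proof if $\beta_1\geq1$. If $\beta_1=0$, the other factors are characters $\chi^{w_j}$ with $\dbar_j(\sigma_1)=0$. No two of these $j$ are adjacent modulo $6$, so $\beta_i\leq0$ for $i\neq1$. This contradicts $\beta_i\geq2$.
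\end{proof}

\begin{proof}[Proof of sufficiency and of part (1) when $r\leq5$]
Let $\cA^\circ\subseteq\cA$ be the open set with nonresonant residue. Prescribing the value of $\Phi$ at a base point makes monodromy into a holomorphic map $\GL_d(\CC)\times\cA^\circ\to\cR$. A representation has countably many choices of exponents, so each fibre is a countable union of $G$-orbits. Since $r\leq5$, we have $\delta_j=\delta_j^-=\dbar_j$ for $1\leq j\leq r$. By \eqref{eq:e} and \eqref{eq:AG}, the dimensions of source and target differ by exactly $\dim G$. The map is therefore open, by Remmert's open mapping theorem.

Theorem \ref{t:flat} provides some $A_0\in\cA_P$. By openness and Proposition \ref{p:dense}, there are $A$ arbitrarily near $A_0$ such that $\rho_A\in\cR_P$ is irreducible and $\rho_A(T)$ is regular. The eigenvalues of the residue of $A$ are close to the $\lambda_i$ and have the same exponentials, so they are the $\lambda_i$. All $\delta_j$ are nonnegative here, so (1) holds as well.
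\end{proof}

\section{A normal form for the residue}\label{s:normalform}

In this section and the next we assume (a)--(e) and $r\geq6$.

We first order the basis of $V$. Set aside one basis vector $s_j$ of each level $j=1,\ldots,r$, and arrange the other $m_j'=m_j-1$ in a column. Put $m_0'=m'_{r+1}=0$. Join the top $\min(m'_j,m'_{j+1})$ vectors of column $j$, one to one, to the bottom vectors of column $j+1$. This leaves $\max(0,m_j'-m'_{j-1}-m'_{j+1})$ vectors of column $j$ joined to nothing. Let $X_j$ be their span. Since $\delta_1=\delta_1^-$ and $\delta_r=\delta_r^+$ are nonnegative,
\begin{equation}\label{eq:X}
\dim X_j=\max(0,1-\delta_j)\ \text{ if }1<j<r,\qquad X_j=0\ \text{ otherwise}.
\end{equation}
By \eqref{eq:sums}, no two consecutive $X_j$ are nonzero. The joined vectors form strings with consecutive levels, and we cut these into pieces of length two or three. For $j=1,\ldots,r$ in turn, list the pieces that begin at level $j$, each in increasing order, then the basis of $X_j$, and then $s_j$. In this order
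\begin{equation}\label{eq:order}
\text{the level of a vector exceeds that of a later vector by at most two.}
\end{equation}

Let $v_1,\ldots,v_n$ be the basis vectors outside the $X_j$, taken in order. From $v_i$ to $v_{i+1}$ the level changes by $1$, $-1$ or $-2$. The vectors $v_1$, $v_2$, $v_{n-1}$, $v_n$ have levels $1$, $2$, $r-1$, $r$. We look for $B\in\cB$ of the form
\begin{equation}\label{eq:B}
\begin{aligned}
Bv_i&=v_{i+1}+\sum_{a\leq i}b_{ai}v_a\quad(i<n),&\qquad Bv_n&=\sum_jy_j+\sum_{a\leq n}b_{an}v_a,\\
Bx&=c_jx+u_j(x)v_1\quad(x\in X_j),
\end{aligned}
\end{equation}
with $y_j\in X_j$ and $u_j\in X_j^*$. Let $B_{>i}$ and $B_{<i}$ be the principal submatrices on $v_{i+1},\ldots,v_n$ and on $v_1,\ldots,v_{i-1}$.

\begin{lem}\label{l:B}
There is $B\in\cB$ of the form \eqref{eq:B}, with characteristic polynomial $P$, such that:
\begin{enumerate}
\item[(i)] if $X_j\neq0$ then $u_j$ and $y_j$ are nonzero, except that exactly one of them vanishes when $\delta_j=P(c_j)=0$;
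\item[(ii)] $\dim\ker u_j\leq\delta^-_{j-6}$ and $\dim X_j/\CC y_j\leq\delta^+_{j+6}$;
\item[(iii)] if $\delta_r>0$, then $y_{r-1}\neq0$ or $\det(c_r-B_{>i})\neq0$ for some $v_i$ of level $r-1$;
\item[(iv)] if $\delta_1>0$, then $u_2\neq0$ or $\det(c_1-B_{<i})\neq0$ for some $v_i$ of level $2$;
\item[(v)] $u_j$ and $y_j$ involve only the first two basis vectors of $X_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B_0$ be the principal submatrix on all the $v_i$, and put $P_X=\prod_j(z-c_j)^{\dim X_j}$. A Schur complement gives
\[
\frac{\det(z-B)}{P_X(z)}=\det(z-B_0)-\sum_{X_j\neq0}\frac{u_j(y_j)}{z-c_j}.
\]
By (d) and \eqref{eq:X}, the poles of $P/P_X$ are simple. So $P/P_X=P_0-\sum_{X_j\neq0}\gamma_j/(z-c_j)$ with $P_0$ monic of degree $n$, and by (a) the roots of $P_0$ sum to $\Tr B_0$. We need $u_j(y_j)=\gamma_j$ and $\det(z-B_0)=P_0$.

The first equation has a solution with $u_j,y_j\neq0$ satisfying (v), unless $\dim X_j=1$ and $\gamma_j=0$. For such a solution both dimensions in (ii) equal $-\delta_j$, so (ii) follows from (c). The exceptional case is $\delta_j=P(c_j)=0$. There $\delta^-_{j-6}+\delta^+_{j+6}=\dbar_j\geq1$ by (e). Take $u_j=0$, $y_j\neq0$ if $\delta^-_{j-6}\geq1$, and $u_j\neq0$, $y_j=0$ otherwise.

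For the second equation, let $v_p=s_2$. The vectors before $v_p$ have level at most $4$, and those after it have level at least $3$. Hence the entries $b_{pi}$ with $i>p$ and $b_{an}$ with $a<p$ lower the level, and we treat them as unknowns. Put $b_{i-1,i}=1$ if $v_{i-1}$ has level $1$ or $v_i$ has level $r$, and set all remaining entries of $B_0$ above the diagonal equal to zero. There is exactly one unknown on each superdiagonal. For $l\geq2$, the coefficient of $z^{n-l}$ in $\det(z-B_0)$ is minus the sum of the $(l-1)$st superdiagonal, plus a polynomial in the entries of lower diagonals. So we can solve for the unknowns one at a time.

Suppose that $\delta_r=m_{r-1}-m_r>0$. If $X_{r-1}\neq0$, then $y_{r-1}\neq0$ by (ii), since $\delta^+_{r+5}=0$. Otherwise some $v_i$ of level $r-1$ has a successor that is not of level $r$. Here $i>p$, so $B_{>i}$ contains no unknowns. It is block triangular, with diagonal blocks $(c_j)$ for $j<r$ and $\left(\begin{smallmatrix}c_{r-1}&1\\1&c_r\end{smallmatrix}\right)$. None of these has the eigenvalue $c_r$, and (iii) follows. The proof of (iv) is symmetric, using a $v_i$ of level $2$ whose predecessor is not of level $1$. Then $i\leq p$, so $B_{<i}$ contains no unknowns.
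\end{proof}

Fix this $B$. After reversing the $v_i$ and adjusting signs, $-B^t$ has the form \eqref{eq:B} and satisfies Lemma \ref{l:B} for the dual data.

Let $\xi=\sum_i\xi_iv_i+\sum_j\xi^{(j)}$ with $\xi^{(j)}\in X_j$. If $(B-z)\xi\in\CC v_1$, then back substitution gives
\begin{equation}\label{eq:xi}
\xi_i=\det(z-B_{>i})\,\xi_n,\qquad(z-c_j)\xi^{(j)}=\xi_ny_j.
\end{equation}

\begin{lem}\label{l:xi}
Let $\xi\neq0$ satisfy $(B-c_j)\xi\in\CC v_1$.
\begin{enumerate}
\item[(i)] If $y_j\neq0$, then $\xi\in X_j$. If $X_j=0$, then $\xi_n\neq0$.
\item[(ii)] If $\delta_j>0$, then $\xi\notin U_j+V_1$.
\end{enumerate}
Moreover $\ker(B-c_j)=\ker u_j$ whenever $y_j\neq0$, and every other eigenspace of $B$ is a line spanned by a vector with $\xi_n\neq0$.
\end{lem}
\begin{proof}
Part (i) is immediate from \eqref{eq:xi}. If $\delta_j>0$, then $j\leq r+1$ and $X_j=0$, so $\xi$ has a nonzero component of level $r$. This proves (ii) unless $j=r$. In that case \eqref{eq:xi} and Lemma \ref{l:B}(iii) give a nonzero component of level $r-1$. Finally, an eigenvector with $\xi_n=0$ lies in some $\ker u_j$, and $\ker u_j\neq0$ implies $y_j\neq0$ by Lemma \ref{l:B}(i).
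\end{proof}

In particular the eigenspaces of $B$ have the dimensions in part (1) of Theorem \ref{t:main}. It remains to find $A$ with residue $B$ such that $\rho_A$ is irreducible.

\section{Perturbing by cusp forms}\label{s:cusp}

Let $\cA_B$ be the affine space of $A\in\cA$ with residue $B$. Put $\iota=1$ if $r\neq7$, and $\iota=2$ if $r=7$. The entry of $A$ that carries $v_n$ to $v_\iota$ has weight $2(r+1-\iota)$. This is at least $12$ and is not $14$, so there is a cusp form of this weight with a simple zero at the cusp.

\begin{prop}\label{p:characters}
The $A\in\cA_B$ for which $\rho_A$ has no one-dimensional subrepresentation or quotient form a nonempty Zariski open set.
\end{prop}
\begin{proof}
By duality it is enough to treat subrepresentations. Dividing a nonzero element of $\ker D_A$ by a power of $\Delta$, we may suppose that it lies in some $\cM_j$ and has a nonzero constant term. This term lies in $K_j=\ker(B-c_j)\cap U_j$. Only finitely many $K_j$ are nonzero, and injectivity on $\cM_j$ is a Zariski open condition. So we fix $j$ with $K_j\neq0$ and look for a single $A$ such that $D_A$ is injective on $\cM_j$. By nonresonance, $B-c_{j-6a}=B-c_j+a$ is invertible for $a\geq1$. Hence $D_A$ is injective on $\cM_{j-6}$ for every $A\in\cA_B$. Also $\dbar_j\geq1$ by (e).

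\emph{Case 1: $j\leq r+1$.} We claim that $K_j$ projects injectively to $V_j$ and that $\dim K_j\leq\delta^-_{j-6}$. If $y_j\neq0$, then $K_j=\ker u_j$ and Lemma \ref{l:B}(ii) applies. Otherwise $K_j$ is spanned by a vector with $\xi_n\neq0$, which forces $j=r$. Then $\delta_r=0$ by Lemma \ref{l:xi}(ii), so $\delta^-_{r-6}=\dbar_r\geq1$. This proves the claim.

Lift $K_j$ isomorphically to $\widetilde K\subseteq\cM_j$. Then $D_A\widetilde K\subseteq\Delta\cM_{j-5}$, and the kernel of $D_A$ on $\cM_j$ lies in $\widetilde K\oplus\Delta\cM_{j-6}$. We may add any linear map $V_j\to\Delta\cM_{j-5}$ to the columns of $A$ of level $j$. This does not change $D_A$ on $\Delta\cM_{j-6}$, and by the claim it can make $D_A\colon\widetilde K\to\Delta\cM_{j-5}$ any linear map we like. By \eqref{eq:index}, $D_A(\Delta\cM_{j-6})$ has codimension $\delta^-_{j-6}\geq\dim\widetilde K$ in $\Delta\cM_{j-5}$. So we can make $D_A$ injective.

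\emph{Case 2: $j\geq r+2$.} Now $K_j=\CC\xi$ with $\xi_n\neq0$. Let $h$ be the largest index with $h\equiv j\pmod6$ and $\delta_h>0$, so that $0\leq h\leq r+1$. Put
\[
I=\{i\mid h<i<j,\ i\equiv j\pmod6\}.
\]
For $i\in I$ we have $P(c_i)\neq0$, and hence $\delta_i=0$ by (d).

Suppose that $D_A$ has a kernel on $\cM_j$ for every $A\in\cA_B$. Fix $A$, and let $\Theta\in\cA$ have the form $\Theta=q\,g\otimes\phi+O(q^2)$, with $g\in V$ and $\phi\in V^*$. For each $t\in\CC$ there is a unique $f(t)\in\cM_j$ with constant term $\xi$ that is killed by $D_{A+t\Theta}$. The recursion for its Fourier coefficients shows that the coefficient of $q^a$ is a polynomial in $t$ of degree at most $a$, whose $t^a$ coefficient $\zeta_a$ satisfies
\[
\zeta_0=\xi,\qquad\zeta_a=-\phi(\zeta_{a-1})\,(B-c_{j-6a})^{-1}g.
\]
An element of $\cM_j$ depends linearly on finitely many Fourier coefficients, so $f(t)$ is a polynomial in $t$ with coefficients in $\cM_j$. Its $t^a$ coefficient is $\zeta_aq^a+O(q^{a+1})$. Dividing by $\Delta^a$ gives $\zeta_a\in U_{j-6a}$. We therefore have a contradiction if we can choose $\Theta$ so that
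\begin{equation}\label{eq:chain}
\phi(\xi)\neq0,\qquad\phi\left((B-c_i)^{-1}g\right)\neq0\ \ (i\in I),\qquad(B-c_h)^{-1}g\notin U_h.
\end{equation}
Put $\omega_i=(B-c_i)^{-1}v_1$, and note that $(B-c_i)^{-1}v_2=v_1+(c_i-c_1)\omega_i$.

If $h\geq r-5$, take $g=v_\iota$ and let $\phi$ be the $v_n$-coordinate. Every $i\in I$ exceeds $r$, and $h\neq1$ when $\iota=2$. So \eqref{eq:chain} follows from Lemma \ref{l:xi}.

If $h\leq r-6$, we may take any $g\in U_{h+1}$ and any $\phi$ that vanishes on $U_{h+7}$. Indeed, the entries of $\Theta$ that are needed have weight $12+k+k'$ with $k,k'\in\{0,4,6,8,\ldots\}$. Each condition in \eqref{eq:chain} is Zariski open in $(g,\phi)$, so it is enough to satisfy them separately. The last can be met because $\dim U_{h+1}>\dim U_h$. For the others, $U_{h+1}$ contains $v_1$ or $v_2$, and $v_1\in U_{h+7}$. Thus it suffices to show that $\xi$ and the $\omega_i$ with $i\in I$ lie outside $U_{h+7}$. If $i<r$, then $y_i\neq0$ by Lemma \ref{l:B}(i), so $\omega_i$ is a nonzero vector of level $i\in\{h+6,h+12,\ldots\}$, as required. The remaining vectors have a nonzero component of level $r$, which is enough unless $r=h+7$. In that case $r-1\in I$, so $y_{r-1}\neq0$, and by \eqref{eq:xi} they have a nonzero component of level $h+6$.
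\end{proof}

To exclude larger subrepresentations we let a cusp form in the corner of $A$ tend to infinity. The splitting $\cF\oplus\cZ$ below is borrowed from control theory, where $\cZ$ is known as the zero dynamics \cite{Isidori}.

\begin{prop}\label{p:irreducible}
If $\delta_j\geq-1$ for all $j$, then $\rho_A$ is irreducible for some $A\in\cA_B$.
\end{prop}
\begin{proof}
Put $N=n+1-\iota$. We first check that
\begin{equation}\label{eq:half}
d-N<N.
\end{equation}
At most $(r-1)/2$ of the $X_j$ are nonzero, and each has dimension at most two. So $d-n\leq r-1<n$, which suffices if $r\neq7$. By (c), $\delta_j<0$ requires $6\leq j\leq r-5$. Thus for $r=7$ each $X_j$ has dimension at most one, and $d-N\leq4<N$.

Take $A$ as in Proposition \ref{p:characters}. Let $\Theta\in\cA$ have a single nonzero entry, a cusp form with a simple zero at the cusp, carrying $v_n$ to $v_\iota$. For all but finitely many $t$, the representation $\rho_{A+t\Theta}$ has no one-dimensional subrepresentation or quotient. We assume that it is reducible for every $t$, and derive a contradiction.

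\emph{Step 1: a change of basis.} Let $K=\CC(J)$, where $J=E_4^3/\Delta$. Let $\cE$ be the $K$-space with basis $(E_4/E_6)^jv$, where $v$ runs over the basis of $V$ and $j$ is its level. We denote these vectors by $v$ again. The operator $\partial=(E_4/E_6)D_A$ makes $\cE$ a differential module over $(K,-J\frac d{dJ})$. It has regular singularities at $0$, $1728$ and $\infty$, and its monodromy is $\rho_A\otimes\chi^{-w_0}$. So its submodules correspond to the subrepresentations of $\rho_A$. Let $\phi$ be the $v_n$-coordinate. Replacing $A$ by $A+t\Theta$ replaces $\partial$ by
\[
\partial_t=\partial+tf\,v_\iota\otimes\phi,
\]
where $f\in K$ has a simple zero at the cusp.

A nonzero entry of $A$ either appears in \eqref{eq:B} or is a cusp form, and a cusp form lowers the level by at least five. By \eqref{eq:order}, the matrix of $\partial$ is therefore upper triangular, apart from the entries carrying $v_i$ to $v_{i+1}$. These take the value $1$ at the cusp. For $0\leq k<N$, it follows that $e_k=\partial^kv_\iota$ is a combination of $v_{\iota+k}$ and earlier vectors, in which the coefficient of $v_{\iota+k}$ is $1$ at the cusp. Hence $\phi(e_k)=0$ for $k<N-1$, and $F=f\phi(e_{N-1})$ has a simple zero at the cusp.

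Let $\cF$ be the span of the $e_k$. Let $\cZ\subseteq\cE$ be the annihilator of the elements $\phi,\partial\phi,\ldots,\partial^{N-1}\phi$ of the dual module. The pairing $(\partial^a\phi)(e_k)$ is zero for $a+k<N-1$ and nonzero for $a+k=N-1$. Therefore $\cE=\cF\oplus\cZ$ and $\partial\cZ\subseteq Ke_0\oplus\cZ$. Let $\pi$ be the projection onto $\cZ$, and make $\cZ$ a differential module using $\pi\partial$.

This module is triangular. To see this, let $x$ run over the basis vectors other than $v_\iota,\ldots,v_n$. The $\pi x$ are a basis of $\cZ$, and for $i\geq\iota$ the vector $\pi v_i$ is a combination of the $\pi x$ with $x$ earlier than $v_i$. Since $\phi(x)=0$, the vector $x-\pi x$ lies in the span of $e_0,\ldots,e_{N-2}$, and so $\pi\partial\pi x=\pi\partial x$. Finally $\partial x$ is a combination of $x$, earlier vectors and $e_0$.

Now put $t=\eps^{-N}$. In the basis formed by the $\eps^ke_k$ and the $\eps\,\pi x$, the matrix of $\partial_t$ is
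\begin{equation}\label{eq:limit}
\eps^{-1}\begin{pmatrix}C&0\\0&0\end{pmatrix}+\begin{pmatrix}*&0\\0&Z\end{pmatrix}+O(\eps).
\end{equation}
Here $Z$ is the matrix of $\pi\partial$, and $C$ is the companion matrix of $z^N-F$. This polynomial is irreducible over $K$ by Eisenstein's criterion.

\emph{Step 2: the limit of a submodule.} The pairs consisting of a value of $\eps$ and a proper nonzero submodule whose Pl\"ucker coordinates have degree below a given bound form a constructible set. There are countably many bounds, so one of these sets contains a curve that dominates the $\eps$-line. We obtain a smooth connected projective curve $\cC$, on which $\eps$ is a nonconstant function, and a proper nonzero $\partial_t$-stable subspace $\cW$ defined over $\CC(\cC)(J)$.

Let $c\in\cC$ be a zero of $\eps$. The local ring of $\cC\times\PP^1$ along $\{c\}\times\PP^1$ is a discrete valuation ring with residue field $K$. Let $\Lambda$ be the lattice over this ring spanned by the basis in \eqref{eq:limit}, and let $\cW_c\subseteq\cF\oplus\cZ$ be the reduction of $\cW\cap\Lambda$. Since $\eps\partial_t$ preserves $\cW\cap\Lambda$, the space $\cW_c$ is stable under $\diag(C,0)$. So either $\cW_c\subseteq\cZ$ or $\cW_c\supseteq\cF$. By \eqref{eq:half}, the dimension of $\cW$ decides which, and so the same alternative holds at every zero of $\eps$. In the second case pass to the annihilator of $\cW$ in the dual module, whose matrix has the same shape. We may thus assume that $\cW_c\subseteq\cZ$ at every zero $c$.

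Then $\pi$ is injective on $\cW_c$, so an element of $\cW$ lies in $\Lambda$ as soon as its image under $\pi$ does. By \eqref{eq:limit}, $\pi\partial_t\Lambda\subseteq\Lambda$. Hence $\partial_t$ itself preserves $\cW\cap\Lambda$, and its reduction makes $\cW_c$ a submodule of the triangular module $\cZ$.

\emph{Step 3: the traces are constant.} For each zero $c$, write $\partial_t$ in a basis of $\cW\cap\Lambda$. Choose a Zariski open set $\Omega\subseteq\PP^1\setminus\{0,1728,\infty\}$, not empty, such that each of these matrices is holomorphic along $\{c\}\times\Omega$. For all but finitely many $c'\in\cC$, the space $\cW$ specializes to a submodule $\cW_{c'}$ of $(\cE,\partial_{t(c')})$. Fix a loop in $\Omega$, and consider the trace of its monodromy on $\cW_{c'}$ as a function of $c'$. It extends holomorphically to the points where $t$ is finite, since the monodromy of $\partial_t$ is entire in $t$, and a rational map from $\cC$ to a Grassmannian is a morphism. By Step 2 it also extends to each zero $c$ of $\eps$, where its value is the trace on $\cW_c$. As $\cC$ is compact, the function is constant.

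The monodromy of $\cW_{c'}$ thus has the character of a triangular representation, so all its composition factors are one-dimensional. It follows that $\rho_{A+t\Theta}$, or its dual, has a one-dimensional subrepresentation for infinitely many $t$. This is the required contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Let $Y_j\subseteq X_j$ be spanned by the basis vectors after the first two, and put $Y=\bigoplus_jY_j$. By Lemma \ref{l:B}(v) we have $V=V'\oplus Y$ and $B=B'\oplus H|_Y$, where $V'$ is spanned by the other basis vectors. Passing to $V'$ raises each negative $\delta_j$ to $-1$. By \eqref{eq:sums} the neighbouring $\delta_{j\pm1}$ stay positive, so no $\delta_i$ changes its sign. By (d) and nonresonance, each class of indices modulo $6$ contains at most one $j$ with $\delta_j<0$. By (c), the class then contains a positive term on each side of $j$. It follows that the smaller profile and the eigenvalues of $B'$ satisfy (a)--(e), and that $B'$ satisfies \eqref{eq:X}--\eqref{eq:B} and Lemma \ref{l:B} for these data. Proposition \ref{p:irreducible} gives $A'$ with residue $B'$ and $\rho_{A'}$ irreducible. Put $A_0=A'\oplus0\in\cA_B$.

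Normalize $\Phi$ as in Lemma \ref{l:dictionary}(ii), so that $\rho_A$ acts on $V$ and depends continuously on $A\in\cA_B$. Then $\rho_{A_0}$ is the sum of $\rho_{A'}$ and the characters $\chi^{w_j}$ on the $Y_j$. Choose $A_i\to A_0$ in the open set of Proposition \ref{p:characters}, and suppose that each $\rho_{A_i}$ has a proper nonzero invariant subspace $W_i$. Passing to a subsequence, the $W_i$ converge to an invariant subspace $W$ for $\rho_{A_0}$. Either $W\subseteq Y$ or $W\supseteq V'$, and by duality we may assume the former. The $W_i$ and $W$ are stable under $B$, which is a polynomial in $e^{2\pi iB}$. In particular $W$ is graded. Let $\pi\colon V\to W$ be a graded projection. Fix $i$ so large that $\pi$ maps $W_i$ onto $W$ and $\Tr B|_{W_i}=\Tr B|_W=\Tr H|_W$.

Write a homogeneous basis of the forms for $W_i$, with exponents $B|_{W_i}$, as the columns of $\Phi C$. Here $C$ is a matrix over $M$, and $C(\infty)$ has image $W_i$. By (a) for $W_i$, the modular form $\det(\pi C)$ has weight $12\Tr B|_{W_i}-12\Tr H|_W=0$. It is nonzero at the cusp, so $\pi C$ is invertible over $M$. The weights for $W_i$ are therefore among the $w_j$ with $Y_j\neq0$, and no two of them differ by $2$. So $D$ kills any form of least weight for $W_i$, and $\rho_{A_i}$ has a one-dimensional subrepresentation. This contradicts the choice of $A_i$. Hence some $\rho_{A_i}$ is irreducible, and part (1) follows from Lemma \ref{l:xi}.
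\end{proof}

\section{Consequences and examples}\label{s:examples}

\begin{cor}\label{c:regular}
Let $L$ be a regular nonresonant matrix of size $d\geq2$, for instance a nonresonant matrix with distinct eigenvalues. The weight profiles of the modules $M_L(\rho)$, with $\rho$ irreducible and $\rho(T)=e^{2\pi iL}$, are exactly those satisfying (a)--(e) and $m_j\leq m_{j-1}+m_{j+1}+1$ for all $j$.
\end{cor}
\begin{proof}
The extra inequality is necessary by \eqref{eq:forced}. If it holds, part (1) of Theorem \ref{t:main} gives a regular choice of exponents, and a regular matrix is determined up to conjugacy by its characteristic polynomial.
\end{proof}

\begin{rmk}\label{r:jordan}
We do not determine the profiles for every conjugacy class of $\rho(T)$. When an eigenvalue has more Jordan blocks than part (1) provides, further restrictions appear. For example, if $\rho$ is irreducible and all $m_j\leq1$, the subdiagonal entries of the residue are nonzero, so $L$ must be regular. A complete answer would contain the Deligne--Simpson problem for $\PSL_2(\ZZ)$, whose solution \cite{CBH} involves Kac--Moody root systems.
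\end{rmk}

\begin{ex}\label{ex:13}
Take $d=13$ and the weights
\[
-10,\ -8,\ -6,\ -4,\ -2,\ 0,\ 0,\ 0,\ 2,\ 4,\ 6,\ 8,\ 10.
\]
Then $(\delta_0,\ldots,\delta_{12})=(1,0,1,1,1,3,-1,3,1,1,1,0,1)$. Conditions (b) and (c) hold, and (e) is automatic since every $\dbar_j$ is positive. So these weights occur with a given nonresonant list of exponents exactly when the exponents sum to zero and one of them is zero. For each such list the irreducible representations depend on eight parameters. Taking all exponents equal to zero gives holomorphic forms, with $\rho(T)$ unipotent, that violate the three-term inequality of \cite{FM}, \cite{FR}. On the other hand, by (d) that inequality holds for every $\rho$, reducible or not, such that no eigenvalue of $\rho(T)$ is a twelfth root of unity.
\end{ex}

\begin{ex}
Let $\rho(T)$ be unipotent, with all exponents zero. Suppose first that the weights are odd and $d\geq3$. Then no $c_j$ is an integer, and (e) applies only with $s=2$. The profiles of irreducible representations are exactly those that have no gaps, sum to zero, satisfy the three-term inequality, and contain at least two multiples of $3$.

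The table lists all profiles of either parity for $2\leq d\leq7$, with the dimension of the corresponding family.
\[
\begin{array}{c|l|c}
d&\text{Weights}&\text{Dimension}\\
\hline
2,3,4,5&(1-d,\,3-d,\ldots,d-1)&0\\
6&(-5,-3,-1,1,3,5)&1\\
6&(-3,-1,-1,1,1,3)&2\\
7&(-6,-4,-2,0,2,4,6)&1\\
7&(-4,-2,-2,0,2,2,4)&0\\
7&(-2,-2,0,0,0,2,2)&2
\end{array}
\]
Three more profiles in this range satisfy (a)--(d). Condition (e) excludes $(-2,0,0,2)$ and $(-4,-2,0,0,2,4)$ with $s=1$, and $(-2,-2,0,0,2,2)$ with $s=3$.
\end{ex}

\end{document}
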